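\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,dsfont}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\LL}{\mathds{L}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\dd}{\,\mathrm{d}}
\title[True self-repelling motion above an arbitrary barrier]{True self-repelling motion above an arbitrary continuous barrier: existence, explosion and scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

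\begin{abstract}
The true self-repelling motion of Tóth and Werner was recently constructed by Marêché above a continuous barrier, under one assumption on the barrier near the starting point and another at infinity. In this work we remove both assumptions. The motion exists above every continuous barrier, but it may be transient, and may even reach infinity in finite time. We give necessary and sufficient conditions for recurrence, for explosion, and for the duality between forward and backward lines. We also prove the expected convergence of the ``true'' self-avoiding walk with nonzero initial local times, at positive or zero temperature, when the increments of the initial profile have a fixed parity. It holds for all such approximations of a barrier if and only if duality holds for this barrier.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{``true'' self-avoiding walk with bond repulsion} is a nearest-neighbor walk on $\Z$ which chooses between its two adjacent edges with weights $e^{-\beta\ell}$, where $\ell$ is the current local time of the edge. Tóth \cite{Toth} proved a Ray--Knight theorem for it, and Tóth and Werner \cite{TW} then built its conjectured scaling limit, the \emph{true self-repelling motion}. Convergence was proved by Newman and Ravishankar \cite{NR} for a related discrete model, and by Kosygina and Peterson \cite{KP} for Tóth's walk. Kosygina, Marêché, Mountford and Peterson \cite{KMMP} have since obtained the joint convergence of the walk and its local time profile, as an application of a theorem on recurrent walks whose limiting Ray--Knight curves are powers of squared Bessel processes.

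The construction of \cite{TW} starts from coalescing Brownian motions in the upper half-plane, the \emph{forward lines}, which are reflected on the negative half-axis and absorbed on the positive one. They determine a family of \emph{backward lines}. The two lines issued from $(x,h)$ enclose an area $T(x,h)$, and this is the time at which the motion is at $x$ with local time $h$.

If the walk starts with nonzero local times, the axis should be replaced by the graph of a function $\lambda$, the \emph{barrier}. Brownian barriers appear in \cite{TW,NR}, and finite systems of lines above Lipschitz barriers in \cite{STW}. The most general construction so far is due to Marêché \cite{M}. She builds the forward lines above any continuous barrier. She proves that the backward lines are forward lines run in the opposite direction (\emph{duality}) when the barrier is \emph{nice}, which is a condition at the left of the starting point. She constructs the motion when the barrier is \emph{good}, that is, nice and almost surely hit by Brownian motion in both directions. The optimal condition for duality is not determined in \cite{M}. The convergence of the walk with nonzero initial local times is mentioned there as an expectation, and so is that of its zero-temperature version, which arises in the study of the lifted TASEP \cite{METK}.

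We settle these questions. We show that the definitions of \cite{M} produce a continuous motion, with the right local times, above \emph{every} continuous barrier (Theorem \ref{thm_exist}). The condition at infinity in \cite{M} turns out to characterize recurrence. Without it the motion escapes to infinity, and an explicit integral test decides whether it does so in finite time (Theorem \ref{thm_long}). Duality fails only when the starting point is a \emph{spike}, from which the barrier falls faster than Brownian motion on both sides (Theorem \ref{thm_dual}). Spikes are also the only obstruction to the convergence of the walks (Theorem \ref{thm_walk}). For example, above $\lambda(x)=-|x|^\alpha$, $\alpha>0$, the motion started at $0$ is recurrent for $\alpha\le1/2$, transient with infinite lifetime for $1/2<\alpha\le2$, and explosive for $\alpha>2$. Duality holds exactly for $\alpha\ge1/2$.

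We use the results of \cite{M} on forward lines, and its duality theorem for nice barriers. Ordering the lines and inverting the area is the method of \cite{TW}. For the walks, we use the auxiliary Markov chain of \cite{Toth}, and we follow \cite{KP} in keeping track of the points where lines merge or are absorbed. Our argument differs in that it never requires the convergence of reflected discrete lines. It does require an absorption estimate which is uniform over all initial profiles (Lemma \ref{lem_push}).

Section \ref{sec_def} contains the definitions and the statements. Section \ref{sec_lines} collects properties of the lines that hold for all barriers. Duality is treated in Section \ref{sec_dual}, the motion in Section \ref{sec_motion}, and the walks in Section \ref{sec_walk}.

\section{Definitions and results}\label{sec_def}

\subsection{Forward and backward lines}

In \cite{M}, a barrier is a pair $(\lambda,\chi)$ made of a continuous function $\lambda:\R\to\R$ and a starting point $\chi$, possibly random but independent of the driving Brownian motions. After conditioning and translating, we may and do assume that \emph{$\lambda$ is deterministic and $\chi=0$}. (The translation shifts the dyadic grid used below, which has no effect on the proofs.) All Brownian motions have variance $v>0$, and $B$ is one of them with $B_0=0$. The space $C(\R)$ carries the topology of locally uniform convergence. We set $\R^2_\lambda=\{(x,h)\mid h>\lambda(x)\}$ and write its points as $z=(x,h)$, $z'=(x',h')$ or $q=(x_q,h_q)$. The supremum of an empty set of heights at abscissa $y$ is $\lambda(y)$.

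Let $z\in\R^2_\lambda$ and let $W$ be a Brownian motion with $W_x=h$. The \emph{reflected/absorbed Brownian motion}, or \emph{RAB}, starting from $z$ equals $W_y+\sup_{x\le u\le y}(\lambda(u)-W_u)^+$ for $x\le y\le0$. From $\max(x,0)$ on, it has the increments of $W$ until it first equals $\lambda$; it is then \emph{absorbed} and follows $\lambda$. A family of \emph{coalescing} RABs is obtained from independent ones by letting each follow the first earlier member of the family that it meets. Its law does not depend on the order.

\begin{definition}[{\cite[Definitions 5 and 9]{M}}]
Let $Q$ be the set of points of $\R^2_\lambda$ with dyadic coordinates, and let $(\Lambda_q)_{q\in Q}$ be coalescing RABs starting from these points. For $z\in\R^2_\lambda$ and $y\in\R$, set
\[
Q_z=\{q\in Q\mid x_q<x,\ \Lambda_q(x)<h\},\qquad
\bL_z(y)=\sup\{\Lambda_q(y)\mid q\in Q_z,\ x_q<y\}.
\]
The \emph{forward line} $\Lambda_z$ and the \emph{backward line} $\Lambda^*_z$ are the restrictions of $\bL_z$ to $[x,\infty)$ and $(-\infty,x]$. For $z\in Q$ the two meanings of $\Lambda_z$ agree almost surely.
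\end{definition}

\begin{definition}
The barrier is \emph{steep on the right} if almost surely $B_u\ge\lambda(u)-\lambda(0)$ for all small enough $u>0$. It is \emph{steep on the left} if $\lambda(-\cdot)$ is steep on the right. It has a \emph{spike} if it is steep on both sides.
\end{definition}

By Blumenthal's law, the event in this definition has probability $0$ or $1$.

\begin{theorem}[Duality]\label{thm_dual}
The family $(\Lambda^*_{(-x,h)}(-\cdot))$ is a system of forward lines above $\lambda(-\cdot)$ if and only if $\lambda$ has no spike.
\end{theorem}

\begin{remark}
The barrier $(\lambda,\chi)$ is \emph{nice} in the sense of \cite{M} if the inequality $\lambda(x)-\lambda(\chi)\le-\sqrt{\chi-x}$ does not hold throughout any left neighborhood of $\chi$. Nice barriers are not steep on the left; see the proof of \cite[Lemma 29]{M}. Steepness is the classical notion of an upper function, and is decided for regular functions by Kolmogorov's test \cite[Section 1.8]{IM}. For instance, a barrier equal to $-c\sqrt{|x|\log\log(1/|x|)}$ near $0$, with $c>0$, is never nice, and has a spike exactly when $c>\sqrt{2v}$. The related atoms of reflected Brownian motion were studied in \cite{BCS,STW}.
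\end{remark}

\subsection{True self-repelling motion}

As in \cite{M}, we define
\begin{gather*}
T(z)=\int_\R(\bL_z-\lambda)\in(0,\infty],\qquad L_t(x)=\sup\{h>\lambda(x)\mid T(x,h)<t\},\\
P_t=\bigcap_{\varepsilon>0}\overline{\{z\in\R^2_\lambda\mid |T(z)-t|<\varepsilon\}}.
\end{gather*}
The \emph{lifetime} $\zeta$ is the supremum of the finite values of $T$, or $0$ if there are none.

\begin{theorem}[Existence]\label{thm_exist}
For every continuous $\lambda$, the following holds almost surely.
\begin{itemize}
\item We have $\zeta>0$. The set $P_t$ is a singleton $\{(X_t,H_t)\}$ for $0\le t<\zeta$, and is empty for $t\ge\zeta$.
\item The map $t\mapsto(X_t,L_t)$ is continuous from $[0,\zeta)$ to $\R\times C(\R)$ and starts from $(0,\lambda)$. Moreover, $H_t=L_t(X_t)$.
\item For $t<\zeta$, the function $L_t-\lambda$ has compact support, and $\int_0^t\one_{\{X_s\in A\}}\dd s=\int_A(L_t-\lambda)$ for all Borel sets $A$.
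\item If $T(z)<\infty$, then $T(z)<\zeta$, $(X_{T(z)},H_{T(z)})=z$ and $L_{T(z)}=\bL_z$.
\end{itemize}
\end{theorem}

We call $X$ the \emph{true self-repelling motion above $\lambda$}. We say that $\lambda$ is \emph{open at $\pm\infty$} if $\sup_{y\ge0}(\lambda(\pm y)-B_y)<\infty$ almost surely; this event also has probability $0$ or $1$. The good barriers of \cite{M} are the nice barriers that are open at neither end. We set
\[
I_\pm=\int_0^\infty\sup_{y\ge x}\big(\lambda(\pm y)-\lambda(\pm x)+\sqrt{y-x}\,\big)\dd x\in[0,\infty].
\]

\begin{theorem}[Recurrence, transience and explosion]\label{thm_long}
Let $\lambda$ be continuous.
\begin{enumerate}
\item If $\lambda$ is open at neither end, then almost surely $\zeta=\infty$ and $X$ visits every point at arbitrarily large times.
\item Otherwise, $X_t$ almost surely tends to $+\infty$ or to $-\infty$ as $t\uparrow\zeta$. The limit $\pm\infty$ has positive probability if and only if $\lambda$ is open at $\pm\infty$.
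\item Almost surely on $\{X_t\to\pm\infty\}$, we have $\zeta<\infty$ if and only if $I_\pm<\infty$. If $I_\pm<\infty$, then $\lambda$ is open at $\pm\infty$.
\end{enumerate}
In particular, $\zeta=\infty$ almost surely if and only if $I_+=I_-=\infty$.
\end{theorem}

\subsection{``True'' self-avoiding walks}

Let $\beta\in(0,\infty]$, and let $\LL$ be $2\Z$ or $2\Z+1$, with $\LL=2\Z+1$ if $\beta=\infty$. We call $\{i,i+1\}$ the edge $i$. An \emph{initial profile} is a function $\ell_0:\Z\to\R$ such that $\ell_0(j)-\ell_0(j-1)\in\LL$ for all $j\ne0$. The walk starts from $S_0=0$, and $\ell_k(i)$ is $\ell_0(i)$ plus the number of crossings of the edge $i$ up to time $k$. Given the past, if $S_k=j$, the walk jumps to $j+1$ with probability
\[
\big(1+e^{\beta(\ell_k(j)-\ell_k(j-1))}\big)^{-1},
\]
and to $j-1$ otherwise. For $\beta=\infty$, it takes the edge with the smaller local time, and ties are broken by a fair coin.

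Let $\nu$ be the probability on $\LL$ proportional to $e^{-\beta w^2/4}$, or uniform on $\{-1,1\}$ if $\beta=\infty$. When dealing with walks, we take $v$ to be the variance of $\nu$. Given one initial profile for each $n$, we set
\[
X^n_{k/n^{3/2}}=S_k/n,\qquad L^n_{k/n^{3/2}}\big((i+\tfrac12)/n\big)=\ell_k(i)/\sqrt n,
\]
and interpolate linearly in both variables.

We say that \emph{the walks converge to the motion above $\lambda$} if
\begin{equation}\label{eq_conv}
\EE[\Phi(X^n,L^n)]\longrightarrow\EE[\Phi(X,L);\,t<\zeta]
\end{equation}
for all $t,R>0$ and all bounded continuous $\Phi$ on $C([0,t],\R\times C(\R))$ that vanish on paths whose first coordinate leaves $[-R,R]$. When $I_+=I_-=\infty$, this is ordinary convergence in distribution in $C([0,\infty),\R\times C(\R))$.

\begin{theorem}[Scaling limit]\label{thm_walk}
If $\lambda$ has no spike, the walks converge to the motion above $\lambda$ for every sequence of initial profiles such that $L^n_0\to\lambda$ in $C(\R)$. If $\lambda$ has a spike, there is such a sequence for which they do not.
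\end{theorem}

\begin{remark}
The case $\ell_0=0$ is the one treated in \cite{KP,KMMP}. By conditioning, the theorem also applies to random initial profiles converging in law, for instance to a two-sided Brownian motion. Some parity assumption is needed, since $v$ depends on $\LL$. We do not classify the possible limits of the walks at a spike.
\end{remark}

\section{Properties of the lines}\label{sec_lines}

\subsection{Known results}

For $x\le y$, let $M(x,y)=\{\Lambda_q(y)\mid q\in Q,\ x_q<x\}$ and $M(x)=M(x,x)$. We use the following facts from \cite[Theorems 6, 7 and 11, Lemma 35]{M}. The first three hold for every barrier.
\begin{itemize}
\item[(F1)] The forward lines from finitely many deterministic points are coalescing RABs.
\item[(F2)] Almost surely, every $\Lambda_z$ is continuous, satisfies $\Lambda_z(x)=h$, and for each $\varepsilon>0$ coincides on $[x+\varepsilon,\infty)$ with some $\Lambda_q$, $q\in Q$, $x_q<x$.
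\item[(F3)] Almost surely, for all $x<y$, the set $M(x)$ is dense in $[\lambda(x),\infty)$, and $M(x,y)$ is locally finite and unbounded.
\item[(F4)] If $(\lambda,\chi)$ is nice, then $(\Lambda^*_{(-x,h)}(-\cdot))$ is a system of forward lines above $(\lambda(-\cdot),-\chi)$.
\end{itemize}
Let $\mathcal F^-_s$ be generated by the $\Lambda_q(y)$ with $q\in Q$ and $y\le s$, and let $\mathcal F_s^+$ be generated by the forward lines from deterministic points of abscissa at least $s$. By (F1), these two $\sigma$-algebras are independent.

\subsection{Order, absorption and splitting}

The first lemma is a deterministic consequence of (F2) and (F3). In particular, it does not require duality.

\begin{lemma}\label{lem_order}
Almost surely, the functions $\bL_z$ are continuous and totally ordered by pointwise comparison. Any family of them which is bounded at one abscissa is relatively compact in $C(\R)$. Moreover,
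\begin{equation}\label{eq_dual}
\Lambda^*_z(y)=\sup\{h'>\lambda(y)\mid\Lambda_{(y,h')}(x)<h\}\qquad(y<x).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\le x'$. We claim that $\bL_z\le\bL_{z'}$ if $\Lambda_z(x')<h'$, and that $\bL_z\ge\bL_{z'}$ otherwise. This gives both the total order and \eqref{eq_dual}. The claim is clear if $x=x'$, so let $x<x'$. In the first case, $Q_z\subset Q_{z'}$. In the second, local finiteness gives $p\in Q_z$ with $\Lambda_p(x')\ge h'$. Every $q\in Q_{z'}$ then satisfies $\Lambda_q\le\Lambda_p$ wherever both are defined. Thus $\bL_{z'}\le\Lambda_p\le\bL_z$ on $[x,\infty)$. Also $q\in Q_z$ if $x_q<x$, which gives the inequality on $(-\infty,x)$.

Let $y\le x$. Among the lines $\Lambda_q$ with $x_q<y$, those with $q\in Q_z$ lie below the others, and there are others because $M(y,x)$ is unbounded. Since $M(y)$ is dense,
\begin{equation}\label{eq_inf}
\Lambda^*_z(y)=\inf\{\Lambda_q(y)\mid q\in Q\setminus Q_z,\ x_q<y\}.
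\end{equation}
So $\Lambda_z^*$ is upper semicontinuous, and by its definition it is lower semicontinuous. With (F2), this shows that $\bL_z$ is continuous.

A family bounded at one abscissa lies below a single $\bL_z$, so it is bounded at each $y$. Given $\varepsilon>0$, each member lies between two of finitely many functions among $\lambda$ and the $\bL_{(y,\lambda(y)+k\varepsilon)}$, $k\ge1$, whose values at $y$ differ by at most $2\varepsilon$. This gives equicontinuity at $y$, and the Arzelà--Ascoli theorem applies.
\end{proof}

Next, duality always holds on each side of $0$ separately.

\begin{lemma}\label{lem_half}
The backward lines from deterministic points with $x\le0$ are $\mathcal F_0^-$-measurable coalescing Brownian motions absorbed by $\lambda$. Those from deterministic points with $x>0$, stopped at abscissa $0$, are $\mathcal F_0^+$-measurable coalescing Brownian motions reflected on $\lambda$.
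\end{lemma}

\begin{proof}
The first family is a function of the forward lines up to abscissa $0$. These have the same law for the nice barrier $(\lambda(\min(\cdot,0)),1)$. By \eqref{eq_dual}, the second is a function of the forward lines from rational points with nonnegative abscissa. These have the same law for the nice barrier $(\lambda(\max(\cdot,0)),0)$. We conclude by (F4).
\end{proof}

\begin{lemma}\label{lem_abs}
Almost surely, for all $0<a<b$, there is $q\in Q$ with $x_q\in(a,b)$ and $\bL_q=\lambda$ on $[b,\infty)$, and there is $q'\in Q$ with $x_{q'}\in(-b,-a)$ and $\bL_{q'}=\lambda$ on $(-\infty,-b]$.
\end{lemma}

\begin{proof}
We may fix rational $a$ and $b$. Choose $\kappa$ with $\lambda(b)+\kappa b>\lambda(a)+\kappa a$, and let $x\in[a,b)$ minimize $\lambda(y)+\kappa y$ on $[a,b]$. Then $\lambda(y)\ge\lambda(x)-\kappa(y-x)$ on $[x,b]$. Hence the forward line from $(x,\lambda(x)+1/k)$ is absorbed before $b$ with probability tending to $1$, and almost surely one of these lines is. Take $q$ strictly between this line and $\lambda$. By Lemma \ref{lem_half}, the same argument gives $q'$.
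\end{proof}

We say that $h>\lambda(s)$ is a \emph{splitting height} at $s$ if, for some $b>s$, the map $h'\mapsto\Lambda_{(s,h')}(b)$ is not constant on any neighborhood of $h$. Let $J_s$ be the set of these heights.

\begin{lemma}\label{lem_split}
For fixed $s$, the set $J_s$ is almost surely countable, and disjoint from any given countable family of random variables independent of the forward lines starting at abscissa $s$.

Moreover, the following holds almost surely. Suppose that $\bL_{z_n}\to F$ in $C(\R)$ and $x_n\to\xi\in[-\infty,\infty]$. Then $\{F>\lambda\}$ is dense in the open interval between $0$ and $\xi$, and for every rational $s$ with $F(s)>\lambda(s)$,
\begin{equation}\label{eq_side}
\xi<s\ \Longrightarrow\ F(s)\in M(s)\setminus J_s,\qquad\qquad
\xi>s\ \Longrightarrow\ F(s)\in J_s\setminus M(s).
\end{equation}
\end{lemma}

\begin{proof}
By coalescence, it suffices to consider rational $b$ in the definition of $J_s$. Each of the corresponding maps is monotone with locally finite range, so $J_s$ is countable. For fixed $h>\lambda(s)$ and $b>s$, the lines from $(s,h\pm\varepsilon)$ meet before $b$ and before touching $\lambda$ with probability tending to $1$ as $\varepsilon\to0$. So $\PP(h\in J_s)=0$, and the first assertion follows by conditioning. In particular, almost surely $M(s)\cap J_s=\emptyset$ for all rational $s$.

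If $0<a<b<\xi$ and $q$ is given by Lemma \ref{lem_abs}, then $\bL_{z_n}\ge\bL_q$ as soon as $x_n>b$. Hence $F(x_q)>\lambda(x_q)$. The case $\xi<0$ is symmetric, and density follows.

If $\xi<a<s$, then $\bL_{z_n}(s)$ eventually belongs to the closed set $M(a,s)$, so $F(s)\in M(s)$. Suppose now that $s<b<\xi$ and $F(s)\notin J_s$. There are $h_1<F(s)<h_2$ such that the lines from $(s,h_1)$ and $(s,h_2)$ coincide on $[b,\infty)$. By \eqref{eq_dual}, $\bL_{z_n}(s)\notin(h_1,h_2)$ once $x_n>b$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem_area}
Almost surely, for all $z\in\R^2_\lambda$, we have $T(z)<\infty$ if and only if $\bL_z-\lambda$ has compact support.
\end{lemma}

\begin{proof}
Given the past of a Brownian motion $W$ at $k$, the variable $\int_k^{k+1}(W-\lambda)$ is Gaussian with variance $v/3$. Its absolute value therefore exceeds $1$ for infinitely many integers $k$. So a line from a deterministic point which is never absorbed encloses an infinite area. By (F2), this settles the behavior of every $\bL_z$ at $+\infty$.

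For $-\infty$, we may assume that $g=\bL_z(s)>\lambda(s)$ for some rational $s<\min(x,0)$. By \eqref{eq_side}, $g\notin M(s)$. So by \eqref{eq_inf}, a point $q$ with $x_q<s$ belongs to $Q_z$ exactly when $\Lambda_q(s)<g$. On $(-\infty,s]$, the function $\bL_z$ is thus the increasing limit of the $\Lambda^*_{(s,h')}$ for rational $h'\uparrow g$. By Lemma \ref{lem_half} and (F3) for $\lambda(-\cdot)$, these coalescing lines take finitely many values at $s-1$. Hence $\bL_z$ equals one of them on $(-\infty,s-1]$, and the first paragraph applies.
\end{proof}

\section{Backward lines: proof of Theorem \ref{thm_dual}}\label{sec_dual}

In view of Lemma \ref{lem_half}, we only have to understand how a backward line crosses the abscissa $0$. We first express steepness in terms of lines.

Let $q\in Q$ with $x_q<0$, let $W$ drive $\Lambda_q$, and set $B_u=W_{-u}-W_0$. Then $\Lambda_q(0)=\lambda(0)$ if and only if $B_u\ge\lambda(-u)-\lambda(0)$ on $[0,|x_q|]$ and $B_{|x_q|}\ge h_q-\lambda(0)$. If $\lambda$ is steep on the left, then almost surely $B_u+Ku$ satisfies these conditions for some integer $K$. By the Cameron--Martin theorem,
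\begin{equation}\label{eq_left}
\PP(\Lambda_q(0)=\lambda(0))>0\quad\Longleftrightarrow\quad\lambda\text{ is steep on the left}.
\end{equation}
For $y>0$, letting $h$ decrease to $\lambda(0)$ gives
\begin{equation}\label{eq_right}
p(y):=\PP\big(\forall h>\lambda(0),\ \Lambda_{(0,h)}(y)>\lambda(y)\big)=\PP\big(\forall u\in[0,y],\ B_u\ge\lambda(u)-\lambda(0)\big).
\end{equation}
Thus $p(y)\to1$ as $y\to0$ if $\lambda$ is steep on the right, and $p=0$ otherwise.

\emph{Necessity.} We develop the example in \cite[Remark 12]{M}. Suppose that $\lambda$ has a spike. By \eqref{eq_right} and local finiteness, there is a deterministic $z\in\R^2_\lambda$ with $x>0$ such that, with positive probability, $\Lambda_{(0,h')}(x)>h$ for all $h'>\lambda(0)$. On this event, $\Lambda^*_z(0)=\lambda(0)$ by \eqref{eq_dual}. Independently, $\Lambda_q(0)=\lambda(0)$ with positive probability. Then $q\in Q_z$, so $\Lambda^*_z(x_q)\ge h_q>\lambda(x_q)$. The line $\Lambda^*_z$ may therefore touch $\lambda$ at $0$ without being absorbed, and duality fails.

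\emph{Sufficiency.} Suppose that there is no spike. Let $z$ have abscissa $x>0$, and set $g=\Lambda^*_z(0)$. If $g>\lambda(0)$, then $\Lambda^*_z=\Lambda^*_{(0,g)}$ on $(-\infty,0]$, as in the proof of Lemma \ref{lem_area}.

If $\lambda$ is not steep on the right, \eqref{eq_dual} and \eqref{eq_right} exclude $g=\lambda(0)$. If $\lambda$ is not steep on the left, all $q\in Q$ with $x_q<0$ have $\Lambda_q(0)>\lambda(0)$. When $g=\lambda(0)$, none of them belongs to $Q_z$, so $\Lambda_z^*=\lambda$ on $(-\infty,0]$. In all cases, the two independent families of Lemma \ref{lem_half} are joined at $0$ as in the definition of a RAB. Hence the mirror images of the $\Lambda_q^*$, $q\in Q$, are coalescing RABs above $\lambda(-\cdot)$.

It remains to check that they generate the other lines, that is,
\begin{equation}\label{eq_mirror}
\bL_z(y)=\sup\{\Lambda^*_q(y)\mid q\in Q,\ x_q>\max(x,y),\ \Lambda^*_q(x)<h\}.
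\end{equation}
The total order gives $\ge$. For the converse, we use the density in (F3) for the mirrored family, and the fact that $\bL_{(x,h')}\uparrow\bL_z$ as $h'\uparrow h$. If $y\le x$, choose $q$ with $x_q>x$ and $h'<\Lambda^*_q(x)<h$; then $\Lambda_q^*(y)\ge\bL_{(x,h')}(y)$. If $y>x$, any $q$ with $x_q>y$ and $\Lambda_q^*(y)<\bL_z(y)$ satisfies $\bL_q\le\bL_{(x,h')}$ for some $h'<h$, so it appears in the supremum. This proves \eqref{eq_mirror} and the theorem. \qed

\section{True self-repelling motion: proof of Theorems \ref{thm_exist} and \ref{thm_long}}\label{sec_motion}

\subsection{Construction}

The idea is that the position is a continuous function of the local time profile. Let $\mathcal C$ be the closure of $\{\bL_z\mid z\in\R^2_\lambda\}$ in $C(\R)$. This set is totally ordered, so it contains at most one function $F$ with a given finite area $\int(F-\lambda)$.

\begin{lemma}\label{lem_xi}
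Almost surely, there is a continuous map $\xi:\mathcal C\to[-\infty,\infty]$ such that $\xi(\bL_{(x,h)})=x$. Moreover, if $F\in\mathcal C\cup\{\lambda\}$ and $F-\lambda$ has compact support, then $\int(F-\lambda)<\zeta$.
\end{lemma}

\begin{proof}
Suppose that two sequences of functions $\bL_z$ tend to the same $F$, while their abscissae tend to $\xi<\xi'$. Some open subinterval of $(\xi,\xi')$ lies between $0$ and $\xi$, or between $0$ and $\xi'$. By Lemma \ref{lem_split}, it contains a rational $s$ with $F(s)>\lambda(s)$, and the two implications in \eqref{eq_side} contradict each other. Since $[-\infty,\infty]$ is compact, $\bL_{(x,h)}\mapsto x$ is well defined and extends continuously to $\mathcal C$.

For the second assertion, take $q$ and $q'$ from Lemma \ref{lem_abs} with abscissae outside the support of $F-\lambda$. Both $\bL_q$ and $\bL_{q'}$ lie above $F$ and differ from it. The smaller of the two equals $\lambda$ outside a compact set, so its area is finite and exceeds that of $F$.
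\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
Lemmas \ref{lem_area} and \ref{lem_xi} show that $\zeta>0$ and that every finite value of $T$ is less than $\zeta$. For $0\le t<\zeta$, set
\[
F^-=\sup\{\bL_z\mid T(z)<t\},\qquad F^+=\inf\{\bL_z\mid T(z)\ge t\}.
\]
Then $F^-\le F^+$. A point $z$ with $F^-(x)<h<F^+(x)$ could satisfy neither $T(z)<t$ nor $T(z)\ge t$. Hence $F^-=F^+$, and by the total order this function is $L_t$.

Choose $z_0$ with $t<T(z_0)<\infty$. By Lemma \ref{lem_order}, $F^+$ is the limit in $C(\R)$ of a decreasing sequence of $\bL_z\le\bL_{z_0}$ with $T(z)\ge t$. Likewise, $F^-$ is either $\lambda$ or an increasing limit of $\bL_z$ with $T(z)<t$. As $\bL_{z_0}-\lambda$ has compact support, the areas converge. So $L_t$ is the unique element of $\mathcal C$ with area $t$, and $L_t-\lambda$ has compact support. Compactness and uniqueness show that $t\mapsto L_t$ is continuous. Uniqueness also gives $L_{T(z)}=\bL_z$ when $T(z)<\infty$.

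Set $X_t=\xi(L_t)$ and $H_t=L_t(X_t)$. If $\bL_z\le\bL_{z_0}$, then $x$ lies in the support of $\bL_{z_0}-\lambda$, so $X_t$ is finite. Thus $(X,H)$ is continuous, and equals $z$ at time $T(z)$. The values of $T$ are dense in $[0,\zeta)$, so $P_t=\{(X_t,H_t)\}$. Since $L_0=\lambda$, the density statement in Lemma \ref{lem_split} forces $X_0=0$.

Up to a null set, $\{T<t\}$ is the region between $\lambda$ and $L_t$, which has area $t$. So $T$ maps Lebesgue measure on $\{T<\infty\}$ to Lebesgue measure on $[0,\zeta)$, and
\[
\int_0^t\one_{\{X_s\in A\}}\dd s=\iint_{\{T<t\}}\one_{\{x\in A\}}\dd x\dd h=\int_A(L_t-\lambda).
\]

Finally, consider $L_\zeta=\lim_{t\uparrow\zeta}L_t$. If $L_\zeta$ is finite somewhere, then $L_t\to L_\zeta$ in $\mathcal C$ by Lemma \ref{lem_order}, so $X_t\to\xi(L_\zeta)$. If this limit were finite, $X$ would be bounded. Then $L_\zeta-\lambda$ would have compact support and area $\zeta$, contradicting Lemma \ref{lem_xi}. Therefore
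\begin{equation}\label{eq_alt}
\text{either }L_\zeta\equiv\infty,\qquad\text{or }L_\zeta\in\mathcal C\text{ and }\lim_{t\uparrow\zeta}X_t\in\{-\infty,+\infty\}.
\end{equation}
If $\zeta<\infty$, we are in the second case, so $P_t$ is empty for all $t\ge\zeta$.
\end{proof}

\subsection{Behavior at the lifetime}

For $x\ge0$, let
\[
Z(x)=\sup_{y\ge x}\big(\lambda(y)-\lambda(x)+B_x-B_y\big).
\]
We will see that $Z$ describes the total local time left by a motion escaping to $+\infty$.

\begin{lemma}\label{lem_test}
The integral $\int_0^\infty Z$ is almost surely finite if $I_+<\infty$, and almost surely infinite otherwise.
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the integrand of $I_+$. If $Z$ is finite at one point, it is locally bounded. So $\{\int Z<\infty\}$ is a tail event for the increments of $B$, and has probability $0$ or $1$.

Suppose that this probability is $1$; we argue as in Jeulin's lemma \cite{J}. Let $c=\PP(B_1\ge1)$ and $R>0$. Taking a nearly optimal $y$ in the definition of $\psi(x)$ gives $\PP(Z(x)\ge\frac12\min(\psi(x),R))\ge c$. Choose $K$ with $\PP(\int Z\le K)\ge1-c/2$. Then
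\[
K\ge\int_0^\infty\EE\Big[Z(x);\ {\textstyle\int} Z\le K\Big]\dd x\ge\frac c4\int_0^\infty\min(\psi(x),R)\dd x.
\]
Letting $R\to\infty$ gives $I_+<\infty$.

Conversely, suppose that $I_+<\infty$. Then $\mu(x)=\sup_{y\ge x}\lambda(y)$ is finite and nonincreasing. With $g(x,r)=\mu(x)-\mu(x+r)$, we have
\[
\psi=\mu-\lambda+\psi_0,\qquad\text{where }\psi_0(x)=\sup_{r\ge0}(\sqrt r-g(x,r)).
\]
We measure the places where $\mu$ decreases slowly by
\[
\Sigma(\theta)=\sum_{k\in\Z}2^k\,\mathrm{Leb}\{x\ge0\mid g(x,4^k)\le\theta2^k\}.
\]
If $g(x,4^k)\le2^{k-1}$, then $2^k\le2\psi_0(x)$. Summing over $k$ gives $\Sigma(1/2)\le4\int\psi_0<\infty$. If $g(x,4^k)\le2\theta2^k$, then $g(x+i4^{k-1},4^{k-1})\le\theta2^{k-1}$ for some $i\in\{0,1,2,3\}$. Hence $\Sigma(2\theta)\le8\Sigma(\theta)$, and $\Sigma(\theta)\le C(1+\theta)^3$ for some finite $C$.

The variables $N_{k,x}=2^{-k}\max_{0\le r\le4^{k+1}}(B_x-B_{x+r})$ all have the law of $N=2|B_1|$. Splitting the supremum in $Z(x)$ according to $y-x\in[4^k,4^{k+1}]$, we get
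\[
Z(x)\le\mu(x)-\lambda(x)+\sum_{k\in\Z}2^kN_{k,x}\one_{\{g(x,4^k)\le2^kN_{k,x}\}}.
\]
Therefore $\EE\int Z\le I_++\EE[N\Sigma(N)]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_long}]
For $x\ge0$, let $A^+(x)$ be the supremum of the $h$ such that $\Lambda_{(x,h)}$ is eventually absorbed. Define $A^-(x)$ for $x\le0$ in the same way, with backward lines. By \eqref{eq_dual} and local finiteness,
\[
A^+(x)=\lim_{b\to\infty}\lim_{\varepsilon\downarrow0}\Lambda^*_{(b,\lambda(b)+\varepsilon)}(x).
\]
By Lemma \ref{lem_half}, the line on the right has, on $[0,b]$, the law of
\[
x\mapsto B_x+\max\Big(\lambda(b)+\varepsilon-B_b,\ \sup_{x\le y\le b}(\lambda(y)-B_y)\Big).
\]
So the measurable processes $A^+-\lambda$ and $Z$ have the same finite-dimensional distributions, and their integrals have the same law. By Lemma \ref{lem_half} again, $A^-$ is independent of $A^+$ and has the mirrored description. In particular, $A^\pm(0)$ is almost surely finite if $\lambda$ is open at $\pm\infty$, and almost surely infinite otherwise. Lemma \ref{lem_area} gives
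\[
L_\zeta(0)=\min(A^+(0),A^-(0)).
\]
If $\lambda$ is open at neither end, \eqref{eq_alt} yields $L_\zeta\equiv\infty$. Then $X$ spends an infinite time in every interval, which proves (1). Otherwise, the second case of \eqref{eq_alt} holds.

On $\{X_t\to+\infty\}$, we claim that $L_\zeta=A^+$ on $[0,\infty)$. Lemma \ref{lem_area} gives $L_\zeta\le A^+$. Conversely, if $\Lambda_z$ is absorbed, some $L_t$ with $t<\zeta$ exceeds $\lambda$ at a point beyond the absorption point. Then $\bL_z\le L_t$, so $T(z)<\infty$, which proves the claim. The mirrored claim holds on $\{X_t\to-\infty\}$.

Thus $X_t\to+\infty$ requires $A^+(0)<\infty$, and occurs whenever $A^+(0)<A^-(0)$. If $\lambda$ is open at $+\infty$, the latter event has positive probability, because the law of $A^-(0)$ is not bounded above. With the symmetric argument, this proves (2).

On $\{X_t\to+\infty\}$, the continuous function $L_\zeta-\lambda$ vanishes near $-\infty$ and has integral $\zeta$. So $\zeta<\infty$ exactly when $\int_0^\infty(A^+-\lambda)<\infty$. Lemma \ref{lem_test} now gives (3), including the fact that $I_+<\infty$ forces $Z(0)<\infty$.
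\end{proof}

\section{``True'' self-avoiding walks: proof of Theorem \ref{thm_walk}}\label{sec_walk}

We prove the convergence of the discrete lines that run away from the origin, which are absorbed and never reflected. These lines then determine the limit of the walk by a pathwise argument. We describe the positive side; the negative side is its mirror image and is independent of it. The constants $c,C>0$ depend only on $\beta$ and $\LL$.

\subsection{Discrete lines}

At the successive visits to a site $j$, the difference $\ell_k(j)-\ell_k(j-1)$ forms a Markov chain. It goes from $D$ to $D+2$ with probability $(1+e^{\beta D})^{-1}$, for a jump to the right, and to $D-2$ otherwise. We build the walk from independent chains of this kind, one per site, each run forever.

Fix $j\ge1$ and let $u=\ell_0(j)-\ell_0(j-1)$. The chain at $j$ starts from $u-1$. Following \cite{Toth}, let $\eta(0)=u$, and for $a\ge1$ let $\eta(a)\in\LL$ be the midpoint of the $a$-th downward step. Set
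\[
\phi_j(h)=h+\eta(a)\qquad\text{for }h=\ell_0(j-1)+2a,\quad a\ge0.
\]
Then $\phi_j(h)-\ell_0(j)$ is twice the number of upward steps before the $a$-th downward one. So $\phi_j$ is nondecreasing and maps $\ell_0(j-1)$ to $\ell_0(j)$. A \emph{discrete line} is a sequence $(f(i))_{i\ge i_0}$, with $i_0\ge0$, such that $f(j)=\phi_j(f(j-1))$ for $j>i_0$. It is \emph{absorbed} when it equals $\ell_0$.

The edge $j-1$ has been crossed an even number of times exactly when $S_k<j$, and in this case $\ell_k(j)=\phi_j(\ell_k(j-1))$. Otherwise, $\ell_k(j)$ lies between $\phi_j(\ell_k(j-1)-1)$ and $\phi_j(\ell_k(j-1)+1)$. Consequently, for any discrete line $f$:
\begin{itemize}
\item[(D1)] If $\ell_k(i)\le f(i)$, then $\ell_k\le f$ on $[i,\infty)$. The same holds with $\ge$.
\item[(D2)] If $\ell_k(i)=f(i)$, then $S_k\le i$. If $i\ge\max(S_k,0)$, then $\ell_k$ is a discrete line on $[i,\infty)$.
\end{itemize}

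We now compare $\eta$ with its stationary version. Below, $d=2a-u=h-\ell_0(j)$, so that absorption at $j$ means $\eta(a)=-d$.

\begin{lemma}\label{lem_eta}
The sequence $\eta$ is a Markov chain with invariant law $\nu$. It can be coupled with a stationary version $(\bar\eta(a))_{a\in\Z}$ in such a way that, for $a\ge1$,
\begin{equation}\label{eq_couple}
\PP(\eta(a)\ne\bar\eta(a))\le Ce^{-c(2a-u^+)}.
\end{equation}
If $\beta=\infty$, then $\eta(a)=\max(-d,\bar\eta(a))$. If $\beta<\infty$, then
\begin{align}
\EE\big[(\eta(a)-\bar\eta(a))^+;\ \eta(a)>-d\big]&\le Ce^{-cd^+},\label{eq_push}\\
\PP\big(\max(\eta(a),\bar\eta(a))=-d\big)&\ge e^{-C(1+d^+)^2}.\label{eq_kill}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi_1,\Xi_2,\dots$ be independent random subsets of $\LL$, each containing every $w$ independently with probability $(1+e^{-\beta(w+1)})^{-1}$. We may realize $\eta$ through the monotone recursion
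\[
\eta(a)=\min\big(\Xi_a\cap[\eta(a-1)-2,\infty)\big).
\]
We run $\bar\eta$ with the same sets, from an independent $\bar\eta(0)$ of law $\nu$, and extend it to $a<0$ once $\nu$ is known to be invariant. If $\beta=\infty$, then $\bar\eta(a)=\min\Xi_a$ is uniform on $\{-1,1\}$, and all the assertions follow.

Let $\beta<\infty$. The chain of differences is reversible, with conductance $\nu(w)$ between $w-1$ and $w+1$. The conductances form an invariant measure for its successive oriented steps. Restricting this measure to downward steps shows that $\nu$ is invariant for $\eta$.

The variables $\Gamma_a=2+\max(\LL\setminus\Xi_a)$ have an exponential upper tail, and $\eta(a)\le\max(\eta(a-1)-2,\Gamma_a)$. Hence
\begin{equation}\label{eq_tail}
\eta(a)\le\max(-d,\Gamma_a^*),\qquad\Gamma^*_a=\max_{1\le i\le a}(\Gamma_i-2(a-i)),
\end{equation}
and $\Gamma_a^*$ has an exponential upper tail uniformly in $a$. Let $Y=\max(\eta,\bar\eta)$, which obeys the same recursion. For small $c$, we have $\EE e^{cY(a_0)}\le C$ at $a_0=\lceil u^+/2\rceil$, and
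\[
\EE[e^{cY(a)}\mid Y(a-1)]\le e^{-2c}e^{cY(a-1)}+C.
\]
If $Y(a-1)\le K$, the two chains merge on the event $\{\min\Xi_a\ge K\}$, which has positive probability. Choosing $K$ large and then $K'$ large, we see that the expectation of $(e^{cY(a)}+K')\one_{\{\eta(a)\ne\bar\eta(a)\}}$ contracts by a fixed factor at each step. This proves \eqref{eq_couple}.

The event $\{\eta(a)>\bar\eta(a)\}$ also requires $\bar\eta(0)<u$. Since $d=(2a-u^+)+u^-$, its probability is at most $Ce^{-cd^+}$. With \eqref{eq_tail} and the Cauchy--Schwarz inequality, this gives \eqref{eq_push}. Finally, the event in \eqref{eq_kill} occurs if $\bar\eta(0)\le u$ and $u-2i\in\Xi_i$ for $1\le i\le a$. As $u\ge-d$, its probability is at least
\[
\nu((-\infty,-d])\prod_{w\in\LL,\ w\ge-d}(1+e^{-\beta(w+1)})^{-1}\ge e^{-C(1+d^+)^2}.\qedhere
\]
\end{proof}

We perform this coupling independently at each site, and set $\bar\phi_j(h)=h+\bar\eta(a)$ for $h=\ell_0(j-1)+2a$, $a\in\Z$. These maps are nondecreasing. We call their trajectories \emph{free lines}. By \eqref{eq_couple}, outside an event of probability at most $Cn^2e^{-cn^{1/4}}$,
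\begin{equation}\label{eq_bulk}
\phi_j(h)=\bar\phi_j(h)\quad\text{for all }1\le j\le n^2\text{ and }h\ge\max(\ell_0(j-1),\ell_0(j))+n^{1/4}.
\end{equation}
Lines are rescaled in the same way as the local time profiles.

\begin{lemma}\label{lem_free}
Two free lines at distance $\Delta_0$ are still distinct $m$ steps later with probability at most $C\Delta_0/\sqrt m$. Finitely many rescaled free lines, whose starting points converge to distinct limits, converge in law to coalescing Brownian motions, jointly with their merging times.
\end{lemma}

\begin{proof}
Each free line is a random walk with step law $\nu$, so the distance $\Delta_k$ is a nonnegative martingale. The probabilities $\PP(\bar\eta(a)<\bar\eta(0))$, $a\ge1$, are positive, and they have a positive limit because $\bar\eta$ is irreducible and aperiodic on the support of $\nu$. So until the merging time $\tau$, the distance decreases by at least $2$ with conditional probability at least $c$. For $\theta=m^{-1/2}$, the inequality $e^{-\theta r}\ge1-\theta r+\theta^2\one_{\{r\le-2\}}$ shows that $e^{-\theta\Delta_k}(1+c/m)^{-k}$, stopped at $\tau$, is a submartingale. Thus $\EE(1+c/m)^{-\min(\tau,m)}\ge1-\theta\Delta_0$, which gives the bound.

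By Donsker's theorem, the lines are tight, and their limits are Brownian motions and martingales in a common filtration. The covariance of $\bar\eta(0)$ and $\bar\eta(a)$ tends to $0$ as $a\to\infty$, so the bracket of two limiting lines vanishes until they meet. Apply the first assertion when two lines first come within $\varepsilon\sqrt n$ of each other, and let $\varepsilon\to0$. This shows that the limits coalesce when they meet, and that the merging times converge. Lévy's characterization identifies the limit.
\end{proof}

\subsection{Absorption}

By \eqref{eq_bulk}, a discrete line is free until it approaches the barrier. We must exclude that a rough initial profile then repels the line without absorbing it.

\begin{lemma}\label{lem_push}
There is a sequence $\rho_N=o(\sqrt N)$, depending only on $\beta$ and $\LL$, with the following property. Let $f$ be a discrete line with deterministic starting point $(i_0,h_0)$, $h_0>\ell_0(i_0)$. There are independent variables $w_0,w_1,\dots$ of law $\nu$ and a variable $R_N\ge0$ with $\EE R_N\le\rho_N$ such that, if $f(i_0+N)>\ell_0(i_0+N)$, then
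\[
h_0+w_0+\dots+w_{k-1}+R_N>\ell_0(i_0+k)\qquad\text{for all }0\le k\le N.
\]
\end{lemma}

\begin{proof}
We dominate $f$ by a random walk with upward corrections. Set $g_0=h_0$, and say that $g$ is \emph{alive} at $k$ if $g_k>\ell_0(i_0+k)$. With $j=i_0+k+1$, let $g_{k+1}=\max(\phi_j(g_k),\bar\phi_j(g_k))$ if $g$ is alive at $k$, and $g_{k+1}=\ell_0(j)$ otherwise. By monotonicity, $g_k\ge f(i_0+k)$. Set
\[
w_k=\bar\phi_j(g_k)-g_k,\qquad r_k=(g_{k+1}-g_k-w_k)\one_{\{\text{alive at }k+1\}},\qquad R_N=\sum_{k<N}r_k.
\]
The $w_k$ are independent with law $\nu$, and the $r_k$ are nonnegative even integers. The stated inequality holds, and it remains to bound $\EE R_N$. If $\beta=\infty$, then $R_N=0$, so let $\beta<\infty$.

Let $p_k=\sup_h\PP(\text{alive at }k,\ g_k=h)$ and $d_0\ge1$. By \eqref{eq_kill}, the expected number of $k$ at which $g$ is alive and $g_k-\ell_0(i_0+k+1)\le d_0$ is at most $e^{Cd_0^2}$. Using \eqref{eq_push} for these steps and summing it over the other heights, we get
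\begin{equation}\label{eq_R}
\EE R_N\le Ce^{Cd_0^2}+Ce^{-cd_0}\sum_{k<N}p_k.
\end{equation}

We now bound the $p_k$ in terms of $\EE R_N$. By Fourier inversion, the $m$-fold convolution $\nu_m$ of $\nu$ satisfies
\[
\sup_w\nu_m(w)\le\frac C{\sqrt{m+1}},\qquad\sup_w|\nu_m(w+2)-\nu_m(w)|\le\frac C{m+1}.
\]
Fix $k$ and $h$, and let $V_i=\EE[\nu_{k-i}(h-g_i);\text{ alive at }i]$. Then $V_0\le C/\sqrt{k+1}$ and $V_k=\PP(\text{alive at }k,\ g_k=h)$. For $i<k$,
\begin{align*}
V_i&=\EE[\nu_{k-i-1}(h-g_i-w_i);\text{ alive at }i],\\
V_{i+1}&=\EE[\nu_{k-i-1}(h-g_i-w_i-r_i);\text{ alive at }i+1].
\end{align*}
The second event is contained in the first, so $V_{i+1}-V_i\le C\,\EE r_i/(k-i)$. Summing over $i$, and then over $k$, gives
\[
\sum_{k<N}p_k\le C\sqrt N+C(1+\log N)\,\EE R_N.
\]
We insert this in \eqref{eq_R} with $d_0=(\log N)^{1/3}$. Then $e^{-cd_0}\log N\to0$ and $e^{Cd_0^2}=N^{o(1)}$. Since $\EE R_N$ is finite, it is $o(\sqrt N)$, uniformly in $\ell_0$, $i_0$ and $h_0$.
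\end{proof}

From now on, assume that $L_0^n\to\lambda$. For $q\in Q$ with $x_q\ge0$, let $f_q^n$ be the rescaled discrete line started at the edge $\lfloor nx_q\rfloor$, from an allowed height closest to $\sqrt nh_q$. Let $\tau^n_q\in[0,\infty]$ be its rescaled absorption point.

\begin{lemma}\label{lem_tau}
The pair formed by the rescaled free line with the same starting point and by $\tau_q^n$ converges in law to $(W,\tau)$, where $W$ is a Brownian motion from $q$ and $\tau$ is its hitting time of $\lambda$.
\end{lemma}

\begin{proof}
Let $(W,\tau')$ be a subsequential limit. By \eqref{eq_bulk}, $\tau'\ge\tau$. For $y>x_q$, Lemma \ref{lem_push} and Donsker's theorem give $\PP(\tau'>y)\le\PP(W\ge\lambda\text{ on }[x_q,y])$. For $x_q<x'<y$, the variable $\min_{[x',y]}(W-\lambda)$ has a density, as it is the sum of $W_{x'}$ and an independent variable. Since $h_q>\lambda(x_q)$, it follows that $\PP(\min_{[x_q,y]}(W-\lambda)=0)=0$. So $\PP(\tau'>y)\le\PP(\tau>y)$, and $\tau'=\tau$ almost surely.
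\end{proof}

\subsection{Convergence when there is no spike}

Assume that $\lambda$ has no spike. By Theorem \ref{thm_dual} and \eqref{eq_mirror}, the results of Sections \ref{sec_lines} and \ref{sec_motion} also hold in mirrored form, for the same process $(X,L)$.

\begin{proposition}\label{prop_coupling}
Every subsequence has a further subsequence along which the walks and a system of lines can be coupled so that the following properties and their mirror images hold almost surely. Here $q,q'\in Q$ have nonnegative abscissae.
\begin{itemize}
\item[(C1)] $f_q^n\to\Lambda_q$ uniformly on compact subsets of $\{\Lambda_q>\lambda\}$.
\item[(C2)] Let $y<y'$. If $\Lambda_q(y)=\lambda(y)$, then $f^n_q=L_0^n$ on $[y',\infty)$ for large $n$. If $\Lambda_q(y)=\Lambda_{q'}(y)$, then $f_q^n=f^n_{q'}$ on $[y',\infty)$ for large $n$.
\item[(C3)] Let $0<a<s$ be dyadic. If $G>\lambda$ is a subsequential uniform limit on $[a,s]$ of arbitrary rescaled discrete lines, then $G(s)\notin J_s$.
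\item[(C4)] $\max_{k\le n^2}|\ell_k(0)-\ell_k(-1)|=o(\sqrt n)$.
\end{itemize}
\end{proposition}

\begin{proof}
For an integer $K\ge1$, let $E^n_{a,s,K}$ be the set of rescaled values, at the edge $\lfloor ns\rfloor$, of the free lines started at the edge $\lfloor na\rfloor$ with heights in $[-K\sqrt n,K\sqrt n]$. Applying Lemma \ref{lem_free} to neighboring starting heights shows that its expected cardinality is bounded in $n$. Its extreme points are tight. So these sets are tight for the Hausdorff distance, and their limits are finite. They are independent of the lines started at the edge $\lfloor ns\rfloor$.

Extract a subsequence along which all these sets converge jointly with the free lines from the points $q$, their merging times and the $\tau_q^n$, on both sides of the origin. By Skorokhod's theorem we may assume that the convergence is almost sure; we sample the underlying chains from their conditional laws. Once absorbed at $\lambda$, the limiting lines have the joint law of $(\Lambda_q)_{x_q\ge0}$ and $(\Lambda^*_q)_{x_q\le0}$, by Lemma \ref{lem_half}. We can therefore complete them into a system of lines.

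By the Borel--Cantelli lemma, \eqref{eq_bulk} holds for large $n$, which gives (C1). Lemmas \ref{lem_free} and \ref{lem_tau} give (C2): two lines that agree at $y$ have either merged strictly above $\lambda$, or both been absorbed. In (C3), the lines are eventually free on $[a,s]$. So $G(s)$ lies in the limit of $E^n_{a,s,K}$ for some $K$, and this limit is disjoint from $J_s$ by Lemma \ref{lem_split}. Finally, the chain at site $0$ starts at $o(\sqrt n)$, and from $|D|\ge n^{1/4}$ it moves away from $0$ with probability at most $e^{-\beta n^{1/4}}$. The Borel--Cantelli lemma gives (C4).
\end{proof}

We work pathwise in this coupling. Fix $t_0<\zeta$. We will show that $(X^n,L^n)\to(X,L)$ uniformly on $[0,t_0]$. This implies \eqref{eq_conv}: on $\{\zeta\le t\}$, the motion leaves $[-R,R]$ before $\zeta$, so $\Phi(X^n,L^n)$ eventually vanishes.

\emph{Compactness.} Take $q,q'$ from Lemma \ref{lem_abs}, with abscissae beyond the support of $L_{t_0}-\lambda$. Let $\kappa_n$ be the minimum of $\lceil t_0n^{3/2}\rceil$ and of the first time at which the local time profile reaches the starting point of the discrete line from $q$ or from $q'$. By (D1) and (C2), the rescaled walks stay in a fixed compact interval up to this time. Their profiles are bounded on this interval, since they lie below the two discrete lines from $(0,h)$ for a large enough dyadic $h$.

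Let $k_n\le\kappa_n$ be such that $t_n=k_n/n^{3/2}$ tends to some $t\le t_0$. For $x>0$, the values $\Lambda_p(x)>\lambda(x)$ with $p\in Q$ and $0\le x_p<x$ are dense in $[\lambda(x),\infty)$, because $M(x)$ is dense and $M(0,x)$ is locally finite. The corresponding $f_p^n$ converge uniformly near $x$, and by (D1) the profile $L^n_{t_n}$ does not cross them. As in Lemma \ref{lem_order}, this gives asymptotic equicontinuity at $x$. The case $x<0$ is symmetric. At $x=0$, we use the lines from the points $(0,h)$ on each side, together with (C4). So the sequence $L^n_{t_n}$ is relatively compact. Since the walks are confined, any limit point $G$ satisfies $\int(G-\lambda)=t$.

\emph{Identification of the profile.} Suppose that $G(x)>L_t(x)$ for some $x\ge0$. Choose $p\in Q$, with $x_p\ge x$ arbitrarily close to $x$, such that $L_t(x_p)<h_p<G(x_p)$. By (D1), (C1), (C2) and the total order, $G\ge\Lambda_p\ge L_t$ on $[x_p,\infty)$. The same argument applies with reversed inequalities, and on the negative side. So $G-L_t$ does not change sign on either half-line.

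Its integral is zero. Hence, if $G\ne L_t$, the two functions differ somewhere on each open half-line and take the same value $h$ at $0$. On the positive side, both lie between $\Lambda_{(0,h_1)}$ and $\Lambda_{(0,h_2)}$ for all dyadic $\lambda(0)<h_1<h<h_2$, and similarly on the negative side. If $h>\lambda(0)$, then $h$ belongs both to $J_0$ and to its analogue for backward lines. These sets are countable and independent, so Lemma \ref{lem_split} excludes this.

If $h=\lambda(0)$, we use the absence of a spike. Say that $\lambda$ is not steep on the right. By \eqref{eq_right}, the upper bounds $\Lambda_{(0,h_2)}$ force $G=L_t=\lambda$ on $[0,\infty)$, again a contradiction. Therefore $L^n_{t_n}\to L_t$. Since $L_t$ passes strictly below $q$ and $q'$, taking $k_n=\kappa_n$ along subsequences shows that $\kappa_n=\lceil t_0n^{3/2}\rceil$ for large $n$.

\emph{Identification of the position.} Suppose that $X^n_{t_n}\to x^*\ne X_t$ along a subsequence. By symmetry, we may assume that an interval $[a,b]\subset(0,\infty)$, with $a<b$, lies strictly between $x^*$ and $X_t$. We apply Lemma \ref{lem_split} with $F=L_t$ and $\xi=X_t$.

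If $x^*<X_t$, we find dyadic $a'<s$ in $(a,b)$ such that $L_t>\lambda$ on $[a',s]$, and then $L_t(s)\in J_s$. But by (D2), $L^n_{t_n}$ is eventually a rescaled discrete line on $[a',s]$. This contradicts (C3).

Now let $x^*>X_t$, and fix $y\in(b,x^*)$. If $L_t(s)>\lambda(s)$ for some dyadic $s\in(a,b)$, then $L_t(s)\notin J_s$. So there are dyadic $h_1<L_t(s)<h_2$ such that the lines from $(s,h_1)$ and $(s,h_2)$ have merged at $b$. By (D1) and (C2), $L^n_{t_n}$ eventually coincides with a rescaled discrete line on $[y,\infty)$. If instead $L_t=\lambda$ on $(a,b)$, we reach the same conclusion by squeezing $L^n_{t_n}$ between $L_0^n$ and the discrete line from a point given by Lemma \ref{lem_abs}. In both cases (D2) gives $x^*\le y$, a contradiction.

We have shown that $(X^n_{t_n},L^n_{t_n})\to(X_t,L_t)$ whenever $t_n\to t$ as above. Since the limit is continuous, the convergence is uniform on $[0,t_0]$. This proves the first half of Theorem \ref{thm_walk}.

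\subsection{Failure of convergence at a spike}

At a spike, the motion can start by going left, while a negligible change of the initial profile sends the walk to the right.

Fix $q\in Q$ with $x_q<0$. By \eqref{eq_left}, with positive probability $\bL_q=\lambda$ on $[0,\infty)$. On this event, $L_t\le\bL_q$ for $t<\min(T(q),\zeta)$, so $X\le0$ during this period. At its end, $X$ tends to $x_q$ if $T(q)<\infty$, and to $-\infty$ otherwise, by \eqref{eq_alt}. Hence there are deterministic $t$ and $R$ such that
\[
c_0=\PP\big(t<\zeta,\ -R<X\le0\text{ on }[0,t],\ X_t<x_q/2\big)>0.
\]
Choose $y>0$ with $p(y)>1-c_0$, where $p$ is defined in \eqref{eq_right}. Let $O$ be the open set of paths on $[0,t]$ that stay in $(-R,y)$ and end below $x_q/2$. Then \eqref{eq_conv} would imply $\liminf\PP(X^n\in O)\ge c_0$.

Take any initial profiles with $L^n_0\to\lambda$. Let $m_n=o(\sqrt n)$ be even integers tending to infinity, with $m_n\ge|\ell_0(0)-\ell_0(-1)|$, and let $f$ be the discrete line from $(0,\ell_0(0)+m_n)$. By Lemma \ref{lem_tau} and a diagonal argument, if $m_n/\sqrt n$ tends to $0$ slowly enough, then $f$ is not absorbed by the edge $\lceil ny\rceil$ with probability at least $p(y)-o(1)$.

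Now add $3m_n$ to $\ell_0(-1)$. This changes neither the parity condition, nor the limit $\lambda$, nor the law of $f$. With probability tending to $1$, the walk does not jump to $-1$ while $\ell_k(0)<f(0)$. Once $\ell_k(0)\ge f(0)$, (D1) shows that it has crossed every edge at which $f$ is not yet absorbed. Therefore $\limsup\PP(X^n\in O)\le1-p(y)<c_0$, and \eqref{eq_conv} fails. \qed

\end{document}
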